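\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\Qp}{\overline{\mathbf Q}_p}
\newcommand{\co}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
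\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\ee}{\mathbf e}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigTheorem}{Theorem}
\newtheorem{BigCorollary}[BigTheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\theBigTheorem}{\Alph{BigTheorem}}

\begin{document}
\title{The Gross-Kohnen-Zagier theorem in Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the big Heegner points of a Hida family, taken over all
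discriminants, are the Fourier coefficients of a $\Lambda$-adic Jacobi
form. This proves the $p$-adic variation of the Gross-Kohnen-Zagier theorem
conjectured by Longo and Nicole, with no condition on the behavior of $p$ in
the quadratic fields.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $N$ be a positive integer and $p$ a prime not dividing $6N$. We identify
$\Qp$ with $\C$ by a fixed isomorphism. Let $\co$ be the ring of integers of a
finite extension of $\Q_p$, put $\Lambda=\co[[1+p\Z_p]]$, and let $R$ be a
primitive branch of Hida's ordinary cuspidal Hecke algebra of level
$\Gamma_0(N)\cap\Gamma_1(p^\infty)$. The ring $R$ is a local domain, finite and
free over $\Lambda$. We write $a_\ell\in R$ and $a_p\in R^\times$ for the images
of $T_\ell$ and $U_p$. The diamond operators give a character
$z\mapsto[z]$ from $\Z_p^\times$ to $R^\times$, normalized so that it specializes
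to the nebentype in weight two. Choose one of the two continuous characters
$$\Theta:\Z_p^\times\to\Lambda^\times\qquad\text{with}\qquad\Theta(z)^2=[z].$$
We assume that the residual Galois representation of $R$ is absolutely
irreducible. Hida's representation $\bT$ is then free of rank two over $R$, and
its twist $\bT^\dagger$ by $(\Theta\circ\cyc)^{-1}$ is self-dual. Set
$$\bH=H^1(G,\bT^\dagger),$$
where $G$ is the Galois group of the maximal extension of $\Q$ unramified
outside $Np\infty$.

Denote by $\cD$ the set of pairs $(D,r)$ in which $D$ is a negative integer,
$r\in\Z/2N\Z$, and $D\equiv r^2\pmod{4N}$. If $D$ is the discriminant of an
imaginary quadratic field $K$, then $r$ determines an ideal
$\mathfrak N=(N,\frac{r-\sqrt D}{2})$ with $\co_K/\mathfrak N\cong\Z/N\Z$.
To these data Howard \cite{How07} attaches a \emph{big Heegner point}
$\mathfrak X_1\in H^1(K[1],\bT^\dagger)$, where $K[c]$ is the ring class
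field of conductor $c$. In \S\ref{heegner} we define a class $Z_{D,r}\in\bH$
for every $(D,r)\in\cD$, in such a way that
\begin{equation}\label{comparison}
Z_{D,r}=\Cor_{K[1]/\Q}(\mathfrak X_1)\qquad\text{when $D$ is fundamental.}
\end{equation}
Gross, Kohnen and Zagier \cite{GKZ} proved that the analogous traces of Heegner
points on $X_0(N)$ are governed by the Fourier coefficients of a Jacobi form
of weight two and index $N$. Our aim is to prove the same thing for the
classes $Z_{D,r}$.

For an abelian group $M$, let $\cF(M)$ be the group of functions $c:\cD\to M$.
We identify $c$ with the formal series
$\sum_{r^2<4Nn}c(r^2-4Nn,r)\,q^n\zeta^r$, so that $\cF(\Qp)$ contains the Jacobi
cusp forms of index $N$. Define
$$(Uc)(D,r)=c(p^2D,pr).$$
If $M$ is a $\Lambda$-module and $\ell\nmid 2Np$ is prime, define also
\begin{equation}\label{big T}
(T_\ell c)(D,r)=c(\ell^2D,\ell r)+\leg{D}{\ell}\Theta(\ell)\,c(D,r)
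+\ell\,\Theta(\ell)^2\,c(D/\ell^2,r/\ell),
\end{equation}
where the last term is omitted unless $\ell^2\mid D$.

A \emph{point} of $\Lambda$ or of $R$ is a continuous $\co$-algebra map $\nu$ to
$\Qp$. It has \emph{type} $(k,\theta)$, for an integer $k\ge1$ and a character
$\theta$ of finite order, if $\nu(\Theta(z))=\theta(z)z^{k-1}$ for all
$z\in\Z_p^\times$. Let $\cW$ be the set of $k\geq 1$ for which $\Lambda$ has a
point of type $(k,1)$, and call that point $\nu_k$. The set $\cW$ is an
arithmetic progression with difference $p-1$. Write $J_w^\ord$ for the image
under $e=\lim U^{n!}$ of the space of Jacobi cusp forms of weight $w$, index $N$
and level one. The module of \emph{ordinary $\Lambda$-adic Jacobi cusp forms} is
$$\bJ=\{c\in\cF(\Lambda)\mid \nu_k(c)\in J^\ord_{k+1}
\text{ for all sufficiently large }k\in\cW\}.$$
It is free of finite rank over $\Lambda$ (Proposition \ref{free}).

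\begin{BigTheorem}\label{A}
The generating series
$$\cZ=\sum_{r^2<4Nn}Z_{r^2-4Nn,\,r}\ q^n\zeta^r\ \in\cF(\bH)$$
lies in $\bJ\otimes_\Lambda\bH$. It satisfies $U\cZ=a_p\cZ$, and
$T_\ell\cZ=a_\ell\cZ$ for all $\ell\nmid 2Np$.
\end{BigTheorem}

\begin{Rem}
The theorem is an integral statement, and it involves all discriminants at once.
The prime $p$ may be split, inert or ramified in $\Q(\sqrt D)$, and $D$ need
not be fundamental or prime to $Np$.
\end{Rem}

Call a point $\nu$ of $R$ \emph{crystalline} if it has type $(k,1)$ and the
corresponding eigenform is the $p$-stabilization of a newform
$f_\nu\in S_{2k}(\Gamma_0(N))$. The second condition is automatic when $k\ge2$.
All the $f_\nu$ have the same root number \cite[\S3.4]{NP}, which we call the
\emph{sign of the family}. If the sign is $+1$ we shall see that $\cZ=0$.
If it is $-1$, the correspondence of Skoruppa and Zagier \cite{SZ} attaches to
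$f_\nu$ a Jacobi cusp form $\varphi_\nu$ of weight $k+1$, index $N$ and level one,
unique up to a scalar. With $\alpha=\nu(a_p)$, its $p$-stabilization is
\begin{equation}\label{stabilization}
\varphi_\nu^*(D,r)=\Big(1-\leg{D}{p}\frac{p^{k-1}}{\alpha}\Big)\varphi_\nu(D,r)
-\frac{p^{2k-1}}{\alpha}\,\varphi_\nu(D/p^2,r/p).
\end{equation}

\begin{BigTheorem}\label{B}
Suppose that the sign of the family is $-1$. There is a nonzero
$\bS\in\bJ\otimes_\Lambda R$, unique up to a factor in $\Frac(R)^\times$, with
$T_\ell\bS=a_\ell\bS$ for all $\ell\nmid2Np$. It has the following properties.
\begin{enumerate}
\item At every crystalline point $\nu$, the series $\nu(\bS)$ is a multiple of
$\varphi^*_\nu$. For any given $\nu$ one can choose $\bS$ so that the multiple is
nonzero.
\item There is a class $\bz\in\bH\otimes_R\Frac(R)$ such that
$$Z_{D,r}=\bS(D,r)\cdot\bz\qquad\text{for all }(D,r)\in\cD.$$
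\item If $R$ is a unique factorization domain, one can choose $\bS$ so that
$\bz\in\bH$ and $\nu(\bS)\neq0$ for all crystalline $\nu$.
\end{enumerate}
\end{BigTheorem}

Longo and Nicole \cite{LN20} interpolated the theta lifts of the members of a
Hida family to a family of Jacobi forms. They conjectured \cite[\S1]{LN19} that,
over a Zariski open subset of $\mathrm{Spec}(R)$, big Heegner points are
proportional to one another with the Fourier coefficients of this family as the
coefficients of proportionality. This is what (a) and (b) assert, and by (a) no
crystalline point has to be removed. We use Howard's normalization of the
classes and the stabilization (\ref{stabilization}), and we have not tried to
reproduce the normalizing factors of \cite{LN19}. Note that if $D$ and $D'$ are
prime to $p$ and $DD'$ is a square modulo $p$, then $\bS(D,r)/\bS(D',r')$
interpolates $\varphi_\nu(D,r)/\varphi_\nu(D',r')$ with no correction factor.
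Such ratios therefore do not depend on how the $\varphi_\nu$ are interpolated.

The partial results of \cite{LN19} pass through Heegner cycles, by way of
Castella's description \cite{Cas13,Cas20} of the higher weight specializations of
$\mathfrak X_1$ when $p$ splits in $K$. Disegni \cite{Dis} has since proved a
general interpolation theorem for Heegner classes, and a recent preprint of Du
\cite{Du} proves the modularity of Heegner cycles in each fixed weight. These
results may offer another route to (b). We use none of them, and our proof
involves no Heegner cycles, heights or Euler systems.
Families of forms of half-integral weight go back to Stevens \cite{St} and Hida
\cite{Hi95}; see also Guerzhoy \cite{Gu}. For a $\Lambda$-adic generating series
of intersection numbers on Picard modular surfaces, see Iudica \cite{Iu}.

Theorem \ref{B} has content even at a point where all the classes $Z_{D,r}$
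vanish, such as the point attached to an elliptic curve of analytic rank three.
Let $\nu$ be crystalline, of type $(k,1)$ and with kernel $\fp$. For $z\in\bH$
let $\ord_\nu(z)$ be the supremum of the $m$ with $z\in\fp^m\bH_\fp$.

\begin{BigCorollary}\label{C}
Suppose that $\cZ\ne0$, and let $m$ be the least value of $\ord_\nu(Z_{D,r})$.
There is a nonzero vector
$z_\nu\in(\fp^m\bH_\fp/\fp^{m+1}\bH_\fp)\otimes_{R,\nu}\Qp$ such that the image
of $Z_{D,r}$ in this space is $\varphi_\nu^*(D,r)\,z_\nu$ for all $(D,r)$.
If $D$ is fundamental and prime to $N$, with quadratic character $\chi_D$, then
$$\ord_\nu(Z_{D,r})=m\quad\Longleftrightarrow\quad L(f_\nu\otimes\chi_D,k)\ne0.$$
\end{BigCorollary}

For families of sign $-1$, the hypothesis $\cZ\neq0$ is predicted by Howard's
horizontal nonvanishing conjecture \cite[\S3.4]{How07}. We do not address that
conjecture here.

\subsection{Plan of the proof}

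Two Zariski dense sets of points of $\Lambda$ play different roles. At points of
type $(1,\theta)$ the classes $Z_{D,r}$ come from divisors on modular curves,
and we can prove modularity. At the points $\nu_k$ the relevant Jacobi forms
come from level one, and multiplicity one is available. The task is to carry
information from the first set to the second.

In \S\ref{heegner} we build $Z_{D,r}$ from the CM points of discriminant
$p^{2s}D$ on the curve of level $\Gamma_0(N)\cap\Gamma_1(p^s)$, giving the root of
the form $[A,B,C]$ the weight $\Theta(C)$. The norm relations in the ring class
tower then say that $\cZ$ is an eigenvector of $U$ with unit eigenvalue.
The technique of expressing these relations through an operator $U$ on a
generating series, so that Hida's projector can be applied, is found in work of
Perrin-Riou \cite{PR} and Howard \cite[\S6]{How05} on $p$-adic heights.
At a point of type $(1,\theta)$ the weight becomes $\theta(C)$, as in Shintani's
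theta kernel \cite{Sh}. In \S\ref{weight two} we deduce from a theorem of
Borcherds that $\cZ$ specializes there to a Jacobi form of weight two on
$\Gamma_0(p^s)$.

Sections \ref{jacobi} and \ref{families} provide the passage between the two
sets of points. We show that $\bJ$ has finite rank, and that every ordinary Jacobi
form of weight two and $p$-power level lies in the span of a specialization of
$\bJ$. A determinant argument then shows that a series with infinitely many such
specializations belongs to $\bJ$. The theorems are deduced in \S\ref{fin}.

\subsection{Notation and conventions}\label{notation}

We write $\ee(x)=e^{2\pi ix}$. Let $X_s$ be the compactified modular curve over
$\Q$ which classifies triples $(E,\fn,P)$, where $\fn\subset E$ is a cyclic
subgroup of order $N$ and $P$ is a point of order $p^s$. Here $s\geq 1$. For
$\tau$ in the upper half plane set
$$x_s(\tau)=\big(\C/(\Z\tau+\Z),\ \langle 1/N\rangle,\ 1/p^s\big)\in X_s(\C).$$
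The map $\pi:X_{s+1}\to X_s$ replaces $P$ by $pP$, and $\langle d\rangle$ replaces
$P$ by $dP$. Hecke operators act covariantly on divisors, as in \cite{How07}.
Thus $T_\ell$ sends a triple to the sum of its images under all
$\ell$-isogenies, and $U_px_s(\tau)=\sum_{j\bmod p}x_s((\tau+j)/p)$.

Let $\varepsilon\in\co[\mu_{p-1}]$ be the idempotent of the character
$\Theta^2|_{\mu_{p-1}}$. Both $\varepsilon$ and $\Lambda$ act on
$\Div(X_s)\otimes\co$ through the diamond operators. On the image of
$\varepsilon$ the operator $\Theta(z)$ depends only on $z$ modulo $p^s$, and
$\Theta(z)^2=\langle z\rangle$. Put $e^\ord=\lim U_p^{n!}$, let $\Ta_s$ be the
image of $\varepsilon e^\ord$ on the $p$-adic Tate module of $\Jac(X_s)$ tensored
with $\co$, and let $\fh$ be the $\varepsilon$-part of Hida's Hecke algebra. By
definition $\bT=(\varprojlim\Ta_s)\otimes_\fh R$. We need the following results of
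Hida theory \cite{Hi86}, for which see also \cite[\S1]{NP} and
\cite[\S2.1]{How07}.
\begin{itemize}
\item[(H1)] The algebra $\fh$ is finite and free over $\Lambda$. For $k\in\cW$,
$\fh\otimes_{\Lambda,\nu_k}\Qp$ is the Hecke algebra of the ordinary part of
$S_{2k}(\Gamma_0(Np))$, and so is dual to that space.
\item[(H2)] The localization of $R$ at the kernel of a point of type $(k,\theta)$
is a discrete valuation ring.
\item[(H3)] If $I\subset\Lambda$ is the kernel of a point of type $(1,\theta)$, and
$\theta$ is defined modulo $p^s$, then the map $\varprojlim\Ta_t\to\bT/I\bT$
factors through $\Ta_s$.
\end{itemize}

\section{Preliminaries on Jacobi forms}\label{jacobi}

\subsection{Forms of level one}

All Jacobi forms have index $N$, and our reference for them is \cite{EZ}. In
weight $w$, a matrix $\gamma=\mat abcd\in\SL_2(\mathbf R)$ and a row vector
$X=(\lambda,\mu)\in\mathbf R^2$ act by
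\begin{align*}
(\varphi|\gamma)(\tau,z)&=(c\tau+d)^{-w}\,\ee\Big(\frac{-Ncz^2}{c\tau+d}\Big)\,
\varphi\Big(\gamma\tau,\frac z{c\tau+d}\Big),\\
(\varphi|X)(\tau,z)&=\ee\big(N(\lambda^2\tau+2\lambda z+\lambda\mu)\big)\,
\varphi(\tau,z+\lambda\tau+\mu).
\end{align*}
One has $\varphi|X|\gamma=\varphi|\gamma|X\gamma$, and $\varphi|X|X'$ differs from
$\varphi|(X+X')$ by the scalar $\ee(N\det(X,X'))$.

For a character $\theta$ modulo $p^s$, let $J_w(p^s,\theta)$ be the space of
holomorphic $\varphi$ which are fixed by $\Z^2$, satisfy
$\varphi|\gamma=\theta(d)\varphi$ for $\gamma\in\Gamma_0(p^s)$, and are cuspidal.
Cuspidality means that
$(\mathrm{Im}\,\tau)^{w/2}e^{-2\pi N(\mathrm{Im}\,z)^2/\mathrm{Im}\,\tau}|\varphi|$
is bounded, a condition preserved by all the operators above. We omit $\theta$
when it is trivial. These spaces have finite dimension, and Fourier expansion in
$q=\ee(\tau)$ and $\zeta=\ee(z)$ embeds them in $\cF(\Qp)$.

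The space $J_{k+1}(1)$ has a basis with coefficients in $\Z$ \cite[\S9]{EZ}.
For each prime $\ell\nmid2N$, including $\ell=p$, it is stable under the Hecke
operator \cite[\S4]{EZ}
\begin{equation}\label{small T}
(T_\ell c)(D,r)=c(\ell^2D,\ell r)+\leg D\ell\ell^{k-1}c(D,r)
+\ell^{2k-1}c(D/\ell^2,r/\ell).
\end{equation}
For $\ell\ne p$ this is the specialization of (\ref{big T}) at $\nu_k$, and it
commutes with $U$. For $\ell=p$, evaluating at $(p^2D,pr)$ gives
\begin{equation}\label{quadratic}
UT_p=U^2+p^{2k-1}.
\end{equation}

\begin{Thm}[Skoruppa-Zagier {\cite[Theorem 5]{SZ}}]\label{SZ}
For $k\ge1$ there is an injection $J_{k+1}(1)\to S_{2k}(\Gamma_0(N))$ commuting with
$T_\ell$ for all $\ell\nmid N$. A newform of level $N$ lies in the image if and
only if its root number is $-1$.
\end{Thm}

In particular the $T_\ell$ are simultaneously diagonalizable on $J_{k+1}(1)$. By
strong multiplicity one, the eigenspace of the $T_\ell$ with $\ell\nmid 2Np$
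belonging to a newform of level $N$ is a line if the root number is $-1$, and is
zero otherwise.

\subsection{Ordinary forms}

Set $\delta=\mat{1/p}00p$. For $\varphi\in J_w(p^s)$ we claim that
\begin{equation}\label{U formula}
U\varphi=p^{w-4}\sum_{j\bmod p^2}\ \sum_{X\in\Z^2/p\Z^2}
\varphi\,|\,\delta\mat1j01\,|\,X.
\end{equation}
Write $\varphi=\sum b(n,r)q^n\zeta^r$. The sum over $j$ equals
$p^{2-w}\sum b(p^2n,r)q^n\zeta^{r/p}$. Summing over the translations $(0,\mu)$ turns
this into $p^{3-w}\sum b(p^2n,pr)q^n\zeta^r=p^{3-w}U\varphi$. The last series belongs
to $\cF(\Qp)$, so it is fixed by the translations $(\lambda,0)$, and these
contribute one more factor of $p$.

The next lemma is a version for Jacobi forms of the trace identity used by Serre
in \cite[\S3]{Se}.

\begin{Lem}\label{trace}
\
\begin{enumerate}
\item For $s\geq 1$ and $t=\max(1,s-1)$, the operator $U$ maps $J_w(p^s)$ into
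$J_w(p^t)$.
\item There is an endomorphism $Y$ of $J_w(p)$, whose eigenvalues are algebraic
integers, such that $U+p^{w-4}Y$ maps $J_w(p)$ into $J_w(1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Gamma^0(p^2)\subset\SL_2(\Z)$ be the subgroup with upper right entry divisible
by $p^2$. If $\varphi\in J_w(p^s)$, then $\varphi|\delta$ is fixed by $p\Z^2$ and by
$\delta^{-1}\Gamma_0(p^s)\delta$. The latter group contains
$\Gamma_0(p^t)\cap\Gamma^0(p^2)$, whose right cosets in $\Gamma_0(p^t)$ are represented
by the $\mat1j01$ with $j$ modulo $p^2$. Hence the double sum in (\ref{U formula})
is a trace to $\Gamma_0(p^t)\ltimes\Z^2$. This proves (a).

If $s=1$, then $\varphi|\delta$ is fixed by all of $\Gamma^0(p^2)$. The right cosets of
this group in $\SL_2(\Z)$ are represented by the $\mat1j01$ with $j$ modulo $p^2$,
together with the $\mat{pj}{-1}10$ with $j$ modulo $p$. Taking the trace to
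$\SL_2(\Z)\ltimes\Z^2$ shows that $U\varphi+p^{w-4}Y\varphi\in J_w(1)$, where
$$Y\varphi=\sum_{j\bmod p}\ \sum_{X\in\Z^2/p\Z^2}\varphi\,|\mat j{-1/p}p0|\,X.$$
By (a), $Y$ preserves $J_w(p)$.

Let $\Gamma'$ be the group of $\mat abcd\in\SL_2(\Q)$ with $a,d\in\Z$,
$b\in p^{-1}\Z$ and $c\in p\Z$. It contains $\Gamma_0(p)$ with index $p+1$ and
preserves the lattice $\Z\times p^{-1}\Z$. The group of operators generated by
$\Gamma'$, this lattice and the scalars $\mu_p$ therefore contains
$\Gamma_0(p)\ltimes\Z^2$ with finite index. So it acts through a finite quotient
on the span of the translates of $J_w(p)$. As $Y$ lies in the integral group
ring of this quotient, its eigenvalues are algebraic integers.
\end{proof}

On a finite dimensional $U$-stable subspace $W\subset\cF(\Qp)$, let $e$ be the
projector onto the generalized eigenspaces of $U$ whose eigenvalues are $p$-adic
units. Let $\co'$ be the ring of integers of a finite extension of $\Q_p$. An
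element of $W$ is determined by finitely many coefficients, so
$W\cap\cF(\co')$ is a finitely generated $\co'$-module. It is stable under $U$, and
on it $e=\lim U^{n!}$, the limit being taken coefficient by coefficient. Lemma
\ref{trace}(a) allows us to take $W=J_w(p^s)$. In particular $J_w^\ord=eJ_w(1)$ is
defined and has a basis with coefficients in $\Z_p$.

\begin{Lem}\label{stabilize}
Let $\varphi\in J_{k+1}(1)$ be nonzero with $T_p\varphi=a\varphi$. If $a$ is not a unit
then $e\varphi=0$. Otherwise let $\alpha$ be the unit root of $X^2-aX+p^{2k-1}$, and
define $\varphi^*$ as in (\ref{stabilization}). Then $\varphi^*\neq 0$,
$U\varphi^*=\alpha\varphi^*$, and $e\varphi$ is a nonzero multiple of $\varphi^*$.
\end{Lem}

\begin{proof}
By Theorem \ref{SZ}, $a$ is an algebraic integer. Let $\alpha,\beta$ be the roots of
the polynomial. Equation (\ref{quadratic}) gives $(U-\alpha)(U-\beta)\varphi=0$,
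which settles the first case. In the second case $\beta=p^{2k-1}/\alpha$ is not a unit,
and (\ref{small T}) gives $(U-\beta)\varphi=\alpha\varphi^*$. Hence
$U\varphi^*=\alpha\varphi^*$ and $(\alpha-\beta)e\varphi=\alpha\varphi^*$. By Deligne's
bound $\alpha\ne\pm p^{k-1}$. So if $\varphi(D,r)\neq0$ with $|D|$ minimal, then
$\varphi^*(D,r)\ne0$.
\end{proof}

Lemma \ref{stabilize} and Theorem \ref{SZ} show that $J_{k+1}^\ord$ embeds in the
ordinary part of $S_{2k}(\Gamma_0(Np))$, compatibly with the $T_\ell$ for
$\ell\nmid2Np$. By (H1),
\begin{equation}\label{bounded}
\dim J^\ord_{k+1}\le\mathrm{rank}_\Lambda\,\fh\qquad\text{for all }k\in\cW.
\end{equation}

\begin{Prop}\label{old}
If $w\ge5$ then $eJ_w(p^s)=J_w^\ord$ for every $s\ge1$.
\end{Prop}

\begin{proof}
Since $U$ is invertible on the image of $e$, Lemma \ref{trace}(a) reduces us to
$s=1$. By (\ref{quadratic}) the subspace $W=J_w(1)+UJ_w(1)$ of $J_w(p)$ is stable
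under $U$. By Lemma \ref{trace}(b) it is also stable under $Y$, and $U=-p^{w-4}Y$ on
$J_w(p)/W$. Thus $U$ has no unit eigenvalue on the quotient, and
$$eJ_w(p)=eW=J_w^\ord+UJ_w^\ord.$$
Consider the operator $U'=U+p^{2w-3}U^{-1}$ on $eW$. By (\ref{quadratic}),
$U'e\varphi=eT_p\varphi$ for $\varphi\in J_w(1)$, so $U'$ preserves $J_w^\ord$. On
$p$-adic units the function $x\mapsto x+p^{2w-3}/x$ is injective and has nonzero
derivative. Therefore $U$ is a polynomial in $U'$ on $eW$, and it too preserves
$J_w^\ord$.
\end{proof}

\section{$\Lambda$-adic Jacobi forms}\label{families}

In this section we establish the properties of $\bJ$ needed later. The arguments
of the first two subsections follow Wiles' treatment of $\Lambda$-adic modular
forms \cite{Wi}, as presented in \cite[Chapter 7]{Hi93}. We use repeatedly that a
nonzero element of $\Lambda$ or $R$ lies in only finitely many primes of height one.

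\subsection{Finiteness}

\begin{Prop}\label{free}
The module $\bJ$ is free of finite rank over $\Lambda$, and $\cF(\Lambda)/\bJ$ is
torsion free. If $c\in\cF(\Lambda)$ and $\nu(c)$ lies in the $\Qp$-span of $\nu(\bJ)$
for infinitely many points $\nu$ of $\Lambda$, then $c\in\bJ$.
\end{Prop}

\begin{proof}
If $a\in\Lambda$ is nonzero then $\nu_k(a)\ne0$ for large $k$. So $ac\in\bJ$ implies
$c\in\bJ$, and the quotient is torsion free.

View a finite list of elements of $\cF(\Lambda)$ as a matrix with columns indexed by
$\cD$. If the list consists of more than $\mathrm{rank}_\Lambda\fh$ elements of $\bJ$,
then by (\ref{bounded}) its maximal minors vanish at almost all $\nu_k$, and hence
vanish. Thus $\bJ$ has finite rank $m$. Choose $m$ independent elements and $m$
columns giving a nonzero minor. Restriction to these columns embeds $\bJ$ in
$\Lambda^m$, so $\bJ$ is finitely generated. If $\varpi$ is a uniformizer of $\co$, then
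$\bJ/\varpi\bJ$ embeds in $\cF(\Lambda/\varpi\Lambda)$ and so is torsion free over
$\Lambda/\varpi\Lambda$. Hence $\bJ$ is zero or has depth two, and it is free.

For the last claim, adjoin $c$ to a basis of $\bJ$. All minors of size $m+1$ vanish
at infinitely many points, so they are zero. Then $c$ is torsion in
$\cF(\Lambda)/\bJ$.
\end{proof}

\subsection{Lifting classical forms}

We recall the Eisenstein family \cite[\S7.1]{Hi93}, multiplied by $X$ to remove
the pole of the $p$-adic zeta function. It is a series
$\bE(X)\in\Z_p[[X]][[q]]$ with two properties. First, $\bE(0)$ is a nonzero
constant. Second, if $\psi(z)=\chi(z)z^m$ is trivial on $\mu_{p-1}$, where $m\ge2$
and $\chi$ is a character modulo $p^s$, then $\bE(\psi(1+p)-1)$ is a modular form of
weight $m$ and character $\chi$ on $\Gamma_0(p^s)$.

\begin{Prop}\label{lift}
Let $\nu$ be a point of $\Lambda$ of type $(k_0,\theta)$, with $\theta$ defined modulo
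$p^s$ and $s\geq 1$. Let $\varphi\in J_{k_0+1}(p^s,\theta)$ have coefficients in the
ring of integers $\co'$ of a finite extension of $\Q_p$, and suppose that
$\lim U^{n!}\varphi=\varphi$. Then $\varphi$ lies in the $\Qp$-span of $\nu(\bJ)$.
\end{Prop}

\begin{proof}
Enlarge $\co'$ to contain $\co$ and the values of $\theta$. Set
$\Lambda'=\Lambda\otimes_\co\co'$, and extend $\nu$ and the $\nu_k$ to $\Lambda'$ by
$\co'$-linearity. The element
$$u=\Theta(1+p)\,\theta(1+p)^{-1}(1+p)^{1-k_0}$$
is congruent to $1$ modulo the maximal ideal of $\Lambda'$, so we may form the product of
series $F=\bE(u-1)\cdot\varphi\in\cF(\Lambda')$. Then $\nu(F)=\bE(0)\varphi$. For $k\in\cW$
with $k\ge k_0+2$, the choice $\psi(z)=\theta^{-1}(z)z^{k-k_0}$ shows that
$\nu_k(F)\in J_{k+1}(p^s)$.

For each such $k$ the sequence $\nu_k(U^{n!}F)$ converges to $e\nu_k(F)$. These $\nu_k$
give a continuous injection of the compact ring $\Lambda'$ into $\prod_k\co'$, which is
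therefore a homeomorphism onto a closed subset. So $U^{n!}F$ converges, coefficient by
coefficient, to some $F'\in\cF(\Lambda')$. We have $\nu(F')=\bE(0)\varphi$, and by
Proposition \ref{old} we have $\nu_k(F')\in J_{k+1}^\ord$ for large $k\in\cW$. Finally,
$J^\ord_{k+1}$ has a basis with coefficients in $\Z_p$ and $\nu_k(\Lambda)=\co$. Hence
the components of $F'$ along an $\co$-basis of $\co'$ lie in $\bJ$.
\end{proof}

\subsection{Multiplicity one}

The operators (\ref{big T}) preserve $\bJ$. Let $\bJ(R)$ be the submodule of
$\bJ\otimes_\Lambda R\subset\cF(R)$ on which $T_\ell=a_\ell$ for all $\ell\nmid2Np$.

\begin{Prop}\label{mult one}
If the sign of the family is $+1$ then $\bJ(R)=0$. If it is $-1$ then $\bJ(R)$ has
rank one over $R$, and $\nu(\bJ(R))$ spans the line $\Qp\cdot\varphi_\nu^*$ for every
crystalline point $\nu$.
\end{Prop}

\begin{proof}
For large $k\in\cW$, choose a point $\nu$ of $R$ above $\nu_k$. Then $\nu(\bJ(R))$ lies
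in the eigenspace of $J_{k+1}^\ord$ belonging to $f_\nu$. By semisimplicity this is the
image under $e$ of the corresponding eigenspace of $J_{k+1}(1)$. It is zero for sign
$+1$ and has dimension at most one for sign $-1$. Letting $k$ vary, we find that
$\bJ(R)=0$ in the first case and that $\bJ(R)$ has rank at most one in the second.

Let $\ft\subset\fh$ be the $\Lambda$-subalgebra generated by the $T_\ell$ with
$\ell\nmid 2Np$. A polynomial in the $T_\ell$ which vanishes in $\fh$ specializes at
$\nu_k$ to an operator which kills the ordinary part of $S_{2k}(\Gamma_0(Np))$, and
hence kills $J_{k+1}^\ord$. Such a polynomial therefore kills $\bJ$, and so $\ft$ acts on
$\bJ$.

Now assume that the sign is $-1$, and fix any crystalline point $\nu$, of type $(k,1)$.
Let $\hat R$ be the completed localization of $R$ at $\ker\nu$. It is flat over $R$ and
over $\Lambda$. The algebra $\ft\otimes_\Lambda\hat R$ is a finite product of local rings.
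Let $\eta$ be the idempotent of the factor through which the homomorphism
$T_\ell\mapsto a_\ell$ to $\hat R$ factors. By (H1), the rank of the free $\hat R$-module
$\eta(\fh\otimes_\Lambda\hat R)$ is the dimension of the generalized eigenspace of the
$T_\ell$ belonging to $f_\nu$ in the ordinary part of $S_{2k}(\Gamma_0(Np))$. This
dimension is one, since $f_\nu$ is new of level $N$ and has exactly one ordinary
stabilization. Thus $\eta(\fh\otimes_\Lambda\hat R)=\hat R\eta$. The same then holds
for its subalgebra $\eta(\ft\otimes_\Lambda\hat R)$, so $T_\ell\eta=a_\ell\eta$. By
flatness,
$$\eta(\bJ\otimes_\Lambda\hat R)=\bJ(R)\otimes_R\hat R.$$

The left side is a direct summand of $\bJ\otimes_\Lambda\hat R$. It follows that the
image of $\bJ(R)$ spans the generalized eigenspace belonging to $f_\nu$ in
$\bJ\otimes_{\Lambda,\nu_k}\Qp$, and that the dimension of this eigenspace is the rank of
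$\bJ(R)$. Since $\cF(\Lambda)/\bJ$ is torsion free, $\bJ\otimes_{\Lambda,\nu_k}\Qp$
embeds in $\cF(\Qp)$. Its image contains the nonzero eigenvector $\varphi_\nu^*$, by
Lemma \ref{stabilize} and Proposition \ref{lift} applied to an integral multiple of
$\varphi_\nu^*$. The rank is therefore exactly one, and the eigenspace is spanned by
$\varphi_\nu^*$.
\end{proof}

\section{Heegner divisors}\label{heegner}

In this section we extend the construction of \cite[\S2.2]{How07} to all
$(D,r)\in\cD$, in a form which does not refer to the field $\Q(\sqrt D)$. Throughout,
$s\ge1$ and $\Gamma_s=\Gamma_0(Np^s)$.

\subsection{Quadratic forms and CM points}

Let $\cQ_s(D,r)$ be the set of integral binary quadratic forms $Q=[A,B,C]$, positive or
negative definite, with
$$B^2-4AC=p^{2s}D,\qquad N\mid A,\qquad B\equiv p^sr\ (\mathrm{mod}\ 2N),\qquad
p^s\mid B,\qquad p\nmid C.$$
These conditions force $p^{2s}\mid A$. Write $\tau_Q$ for the root of $Q(\tau,1)$ in the
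upper half plane. A matrix $\gamma=\mat abcd\in\Gamma_s$ acts on $\cQ_s(D,r)$ by
\begin{equation}\label{action}
Q\circ\gamma=[\,Q(a,c),\ 2Aab+B(ad+bc)+2Ccd,\ Q(b,d)\,].
\end{equation}
The primitive part of $Q$ has discriminant divisible by $p^2$, so the stabilizer of $Q$
is $\{\pm1\}$. Moreover $Q(b,d)\equiv Cd^2\pmod{p^s}$ and
$x_s(\tau_{Q\circ\gamma})=x_s(\gamma^{-1}\tau_Q)=\langle d\rangle^{-1}x_s(\tau_Q)$. We may
therefore define
$$y_s(D,r)=\sum_{Q\in\cQ_s(D,r)/\Gamma_s}\Theta(C)\,\varepsilon\,x_s(\tau_Q)
\ \in\Div(X_{s/\C})\otimes\co.$$

We need a moduli description of this sum. Let $\cP_s(D,r)$ be the set of isomorphism
classes of quadruples $\bx=(E,\fn,P,\xi)$ over $\C$, where $x=(E,\fn,P)$ is a point of
$X_s$ and $\xi\in\End(E)$ satisfies
\begin{itemize}
\item[(i)] $\xi^2=p^{2s}D$, and $(\xi-p^sr)/2$ is an endomorphism which kills $\fn$;
\item[(ii)] $\xi P=0$, and $\xi(E[p^s])$ is generated by $P$.
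\end{itemize}
Let $\rho$ be the value of the Weil pairing on the points $1/p^s$ and $\tau/p^s$ of
$\C/(\Z\tau+\Z)$. It is a primitive $p^s$-th root of unity, independent of $\tau$. Define
$C(\bx)\in(\Z/p^s\Z)^\times$ by the rule
$$\xi P'=-2C(\bx)P\quad\text{for all }P'\in E[p^s]\text{ with }e_{p^s}(P,P')=\rho.$$

On $\C/(\Z\tau+\Z)$, an endomorphism $\xi$ with $\xi^2=p^{2s}D$ and
$\xi\equiv p^sr\pmod{2}$ has the form
$$\xi\cdot1=2A\tau+B,\qquad\xi\cdot\tau=-B\tau-2C$$
for a unique integral form $[A,B,C]$ of discriminant $p^{2s}D$ with root $\tau$. For
$x=x_s(\tau)$, condition (i) says that $N\mid A$ and $B\equiv p^sr\pmod{2N}$.
Condition (ii) says that $p^s$ divides $A$ and $B$ and that $p\nmid C$, and then
$C(\bx)\equiv C$. Hence $\cQ_s(D,r)/\Gamma_s$ is in bijection with the set
$\overline\cP_s(D,r)$ of orbits of the diamond operators on $\cP_s(D,r)$, and
\begin{equation}\label{moduli}
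y_s(D,r)=\sum_{\bx\in\overline\cP_s(D,r)}\Theta(C(\bx))\,\varepsilon\,x.
\end{equation}

\begin{Lem}\label{galois}
For $\sigma\in\mathrm{Aut}(\C)$ we have $C(\bx^\sigma)=\cyc(\sigma)^{-1}C(\bx)$ and
$$y_s(D,r)^\sigma=\Theta(\cyc(\sigma))\,y_s(D,r).$$
\end{Lem}

\begin{proof}
Conditions (i) and (ii) are preserved by $\sigma$. If $e_{p^s}(P,P')=\rho$, then $P^\sigma$
and $\cyc(\sigma)^{-1}P'^\sigma$ also pair to $\rho$. This gives the first formula, and the
second follows by substituting it in (\ref{moduli}).
\end{proof}

\subsection{Hecke relations}

\begin{Lem}\label{U relation}
We have $U_p\,y_s(D,r)=\pi_*\,y_{s+1}(D,r)=y_s(p^2D,pr)$.
\end{Lem}

\begin{proof}
The map $[A,B,C]\mapsto[p^2A,pB,C]$ is a bijection from $\cQ_s(D,r)$ to $\cQ_{s+1}(D,r)$
which divides roots by $p$. It matches the orbits of $\Gamma_s\cap\Gamma^0(p)$ with those
of $\Gamma_{s+1}$. The $\Gamma_s$-orbit of $Q$ is the union of $p$ distinct orbits of
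$\Gamma_s\cap\Gamma^0(p)$, represented by the forms $Q\circ\mat1j01$ with $j$ modulo $p$.
These have roots $\tau_Q-j$ and last coefficients congruent to $C$ modulo $p^s$. This
proves the first equality.

Next, $\cQ_{s+1}(D,r)$ is the subset of $\cQ_s(p^2D,pr)$ on which $p^{s+1}\mid B$. For $Q$
in the larger set and $\gamma\in\Gamma_s$, the middle coefficient in (\ref{action}) is
congruent to $B+2Ccd$ modulo $p^{s+1}$. So every $\Gamma_s$-orbit meets the subset, and
does so in a single $\Gamma_{s+1}$-orbit. This proves the second equality.
\end{proof}

\begin{Lem}\label{T relation}
For a prime $\ell\nmid2Np$,
$$T_\ell\,y_s(D,r)=y_s(\ell^2D,\ell r)+\leg D\ell\Theta(\ell)\,y_s(D,r)
+\ell\,\Theta(\ell)^2\,y_s(D/\ell^2,r/\ell).$$
\end{Lem}

\begin{proof}
Given $\bx\in\cP_s(D,r)$ and an $\ell$-isogeny $\phi:E\to E'$, put
$\xi'=\phi\xi\phi^\vee$ and
$$\bx'=(E',\phi\fn,\phi P,\xi')\in\cP_s(\ell^2D,\ell r).$$
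If $P$ and $P'$ pair to $\rho$, then so do $\phi P$ and $\ell^{-1}\phi P'$. Hence
$C(\bx')=C(\bx)$. All the curves involved have automorphism group $\{\pm1\}$. By
(\ref{moduli}), therefore,
$$T_\ell\,y_s(D,r)=\sum_{\bx'\in\overline\cP_s(\ell^2D,\ell r)}
m(\bx')\,\Theta(C(\bx'))\,\varepsilon\,x',$$
where $m(\bx')$ is the number of pairs $(\bx,\phi)$ giving rise to $\bx'$. Since
$\ell\nmid2Np$, this is the number of sublattices of index $\ell$ in the $\ell$-adic Tate
module $M$ of $E'$ which are stable under $\xi'/\ell$.

If $\xi'$ is not divisible by $\ell$, it is a nonzero nilpotent on $M/\ell M$. A stable
sublattice must reduce to its kernel, and so must equal $\xi'M+\ell M$. That lattice is
indeed stable, as $\ell^2$ divides $\xi'^2$. Thus $m(\bx')=1$. If $\xi'$ is divisible by
$\ell$, we are counting the lines in $M/\ell M$ stable under $\xi'/\ell$, an operator of
trace zero with square $p^{2s}D$. There are $1+(\frac D\ell)$ such lines if
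$\ell^2\nmid\xi'$. If $\ell^2\mid\xi'$ there are $1+\ell$, and in that case
$(\frac D\ell)=0$.

For $j=1,2$, division of $\xi'$ by $\ell^j$ identifies the quadruples with $\ell^j\mid\xi'$
with $\cP_s(\ell^{2-2j}D,\ell^{1-j}r)$, and divides $C(\bx')$ by $\ell^j$. The formula
follows.
\end{proof}

\subsection{The classes $Z_{D,r}$}

As $U_p$ multiplies degrees by $p$, the image of $e^\ord$ on $\Pic(X_s)\otimes\co$ consists
of classes of degree zero. Let $\Omega$ be the extension of $\Q$ with Galois group $G$, and
set
$$M_s=\varepsilon e^\ord\big(\Jac(X_s)(\Omega)\otimes_\Z\co\big).$$
A dagger will indicate that the action of $G$ is multiplied by $(\Theta\circ\cyc)^{-1}$.
Multiplication by $p^n$ is surjective on $M_s$, because $X_s$ has good reduction outside
$Np$, and its kernel is $\Ta_s/p^n\Ta_s$. In the limit over $n$, the connecting
homomorphisms give Howard's twisted Kummer map
$$\Kum_s:H^0(G,M_s^\dagger)\to H^1(G,\Ta_s^\dagger).$$
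It commutes with the Hecke operators and with $\pi_*$.

By Lemma \ref{galois}, the divisor $y_s(D,r)$ is defined over $\Q(\mu_{p^s})$ and
$e^\ord y_s(D,r)$ lies in $H^0(G,M_s^\dagger)$. By Lemma \ref{U relation} the classes
$$U_p^{-s}\,\Kum_s\big(e^\ord y_s(D,r)\big)\in H^1(G,\Ta_s^\dagger)$$
are compatible under $\pi_*$. We define $Z_{D,r}\in\bH$ to be the image of their limit.
Lemmas \ref{U relation} and \ref{T relation} give
\begin{equation}\label{eigen}
U\cZ=a_p\cZ,\qquad T_\ell\cZ=a_\ell\cZ\quad(\ell\nmid2Np).
\end{equation}

\begin{Prop}
If $D$ is fundamental then (\ref{comparison}) holds in $H^1(\Q,\bT^\dagger)$.
\end{Prop}

\begin{proof}
Lift $r$ to an integer and put $\omega=(r+\sqrt D)/2$, with $\sqrt D$ in the upper half
plane. Let $\co_{p^s}=\Z+\Z p^s\omega$. The form $Q=[p^{2s}(r^2-D)/4,\,p^sr,\,1]$ lies in
$\cQ_s(D,r)$ and has root $-1/(p^s\omega)$. Multiplication by $p^s\omega$ identifies
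$x_s(\tau_Q)$ with
$$h_s=\big(\C/\co_{p^s},\ (\C/\co_{p^s})[\mathfrak N\cap\co_{p^s}],\ \omega\big),$$
which is the point $h_{1,s}$ of \cite[\S2.2]{How07}. The associated quadruple has $C=1$.

For any $\bx\in\cP_s(D,r)$, conditions (i) and (ii) show that $\xi$ identifies $\End(E)$
with $\co_{p^s}$, and that the pair $(E,\xi)$ determines $\fn$ and the subgroup generated by
$P$. By the theory of complex multiplication, $\Gal(K[p^s]/\Q)$ acts simply transitively
on such pairs, and hence on $\overline\cP_s(D,r)$. Lemma \ref{galois} now gives
$$y_s(D,r)=\sum_{\sigma}\Theta(\cyc(\sigma))^{-1}\,\varepsilon\,h_s^\sigma,$$
where $\sigma$ runs over lifts of the elements of $\Gal(K[p^s]/\Q)$. The class $\mathfrak X_1$
is defined in \cite[\S2.2]{How07} by applying $U_p^{-s}\Kum_s\,e^\ord$, over $K[1]$, to the
same sum over $\Gal(K[p^s]/K[1])$ and passing to the limit. Since connecting
homomorphisms commute with corestriction, the proposition follows.
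\end{proof}

\section{Modularity in weight two}\label{weight two}

\subsection{A theorem of Borcherds}

Fix $s\geq 1$. Identify the space $V$ of rational binary quadratic forms with $\Q^3$ by
writing $Q=[Np^{2s}a,\,p^sb,\,c]$. The quadratic form
$$\mathsf q(Q)=-\frac{\mathrm{disc}(Q)}{4Np^{2s}}=ac-\frac{b^2}{4N}$$
has signature $(1,2)$ and is invariant under $\SL_2(\Z)$.

An even lattice $L$ of signature $(b^+,b^-)$, with dual $L^\vee$, has a Weil representation
$\rho_L$. It is a unitary representation of the metaplectic cover of $\SL_2(\Z)$ on the
space with orthonormal basis $\{\mathfrak e_\mu\}_{\mu\in L^\vee/L}$. The standard lifts of
$T=\mat1101$ and $S=\mat0{-1}10$ act by
$$\rho_L(T)\mathfrak e_\mu=\ee(\mathsf q(\mu))\,\mathfrak e_\mu,\qquad
\rho_L(S)\mathfrak e_\mu=\frac{\ee((b^--b^+)/8)}{\sqrt{|L^\vee/L|}}
\sum_{\mu'}\ee(-(\mu,\mu'))\,\mathfrak e_{\mu'}.$$

\begin{Thm}[Borcherds]\label{borcherds}
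Let $L\subset V$ be an even lattice. Let $\Gamma\subset\SL_2(\Z)$ be a torsion free
congruence subgroup which preserves $L$ and acts trivially on $L^\vee/L$, and let $X_\Gamma$
be its compact modular curve. If $\cL:\Pic(X_\Gamma)\to\C$ is a homomorphism vanishing on the
cusps, then
$$\sum_{\mu\in L^\vee/L}\ \ \sum_{Q\in(\mu+L)/\Gamma,\ \mathsf q(Q)>0}
\cL(\tau_Q)\,\ee(\mathsf q(Q)\tau)\,\mathfrak e_\mu$$
is a cusp form of weight $3/2$ and type $\rho_L$.
\end{Thm}

This is the main theorem of \cite{Bo}, together with its correction and \cite{McG}, written
for the opposite sign of the quadratic form; see also \cite{YZZ}. The constant term of the
series in \cite{Bo} is a multiple of the Hodge class. It is killed by $\cL$, because a
multiple of the Hodge class is supported on the cusps.

\subsection{The transformation law}

\begin{Prop}\label{level}
Let $\theta$ be a character modulo $p^s$. Let $\cL:\Pic(X_{s/\C})\to\C$ be a homomorphism which
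vanishes on the cusps and satisfies $\cL\circ\langle d\rangle=\theta(d)^2\cL$. Then the function
$$(D,r)\longmapsto\sum_{Q\in\cQ_s(D,r)/\Gamma_s}\theta(C)\,\cL(x_s(\tau_Q))$$
belongs to $J_2(p^s,\theta)$.
\end{Prop}

\begin{proof}
In the coordinates $(a,b,c)$ take $L=\Z\times2N\Z\times p^s\Z$, so that
$L^\vee=p^{-s}\Z\times\Z\times\Z$. Then $\cQ_s(D,r)$ is the disjoint union, over
$c\in(\Z/p^s\Z)^\times$, of the sets
$$\{Q\in(0,r,c)+L\mid\mathsf q(Q)=-D/4N\}.$$
Let $\Gamma\subset\Gamma_0(N)\cap\Gamma_1(p^s)$ be a principal congruence subgroup satisfying the
hypotheses of Theorem \ref{borcherds}. Apply the theorem to the composite of $\cL$ with
pushforward from $X_\Gamma$ to $X_s$, and call the resulting cusp form $h$.

The lattice $L$ is the orthogonal sum of its $b$-axis $L_1$ and its $(a,c)$-plane $L_2$, so
$\rho_L=\rho_{L_1}\otimes\rho_{L_2}$. For $u,c\in\Z/p^s\Z$ let $\mathfrak e_{u,c}$ be the basis vector
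attached to $(u/p^s,c)\in L_2^\vee/L_2$. For a column vector $x=(x_1,x_2)^t$ modulo $p^s$ put
$$v(x)=\sum_{u\bmod p^s}\ee(ux_1/p^s)\,\mathfrak e_{u,x_2}.$$
The formulas for the Weil representation give $\rho_{L_2}(T)v(x)=v((x_1+x_2,x_2)^t)$ and
$\rho_{L_2}(S)v(x)=v((-x_2,x_1)^t)$. Hence $\rho_{L_2}(\gamma)v(x)=v(\gamma x)$ for all
$\gamma\in\SL_2(\Z)$. Since $\mathfrak e_{0,c}=p^{-s}\sum_{x_1}v((x_1,c)^t)$, we get
$$\rho_{L_2}(\gamma)\,\mathfrak e_{0,c}=\mathfrak e_{0,dc}$$
whenever $\gamma\in\Gamma_0(p^s)$ has lower right entry $d$.

Let $h_c$ be the component of $h$ along $\mathfrak e_{0,c}$, a function with values in
$\C[L_1^\vee/L_1]=\C[\Z/2N\Z]$. For a metaplectic lift of such a $\gamma$, unitarity gives
$h_c|\gamma=\rho_{L_1}(\gamma)h_{c/d}$. Thus $g=\sum_c\theta(c)h_c$ satisfies
$$g|\gamma=\theta(d)\,\rho_{L_1}(\gamma)\,g.$$
The theta functions $\vartheta_r=\sum_{b\equiv r\,(2N)}q^{b^2/4N}\zeta^b$ transform with weight
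$1/2$, index $N$, and the representation dual to $\rho_{L_1}$ \cite[\S5]{EZ}. It follows that
$\sum_rg_r\vartheta_r\in J_2(p^s,\theta)$. Its coefficient at $(D,r)$ is the sum of
$\theta(C)\cL(x_s(\tau_Q))$ over $\cQ_s(D,r)/\Gamma$. The summand is $\Gamma_s$-invariant and all
stabilizers are $\{\pm1\}$, so this is $[\Gamma_s:\pm\Gamma]$ times the sum in the statement.
\end{proof}

\section{Completion of the proofs}\label{fin}

\subsection{Specialization in weight two}

The module $\bH$ is finitely generated over $\Lambda$, as $G$ has finite cohomology with finite
coefficients. For nonzero $a\in\Lambda$, the cohomology sequence of multiplication by $a$ gives an
injection
\begin{equation}\label{inject}
\bH/a\bH\hookrightarrow H^1(G,\bT^\dagger/a\bT^\dagger).
\end{equation}

\begin{Lem}\label{H free}
The module $\bH$ is free over $\Lambda$, and hence torsion free over $R$.
\end{Lem}

\begin{proof}
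By residual irreducibility, $H^0(G,\bT^\dagger/I\bT^\dagger)=0$ for every ideal $I\subset\Lambda$.
Let $a,b$ generate the maximal ideal of $\Lambda$. Taking $I=(a)$ shows that $a$ is injective on
$\bH$. Taking $I=(a,b)$ shows that $b$ is injective on the target of (\ref{inject}). So $\bH$ is
zero or has depth two, and it is free. Every nonzero element of $R$ divides a nonzero element of
$\Lambda$, which gives the second claim.
\end{proof}

\begin{Prop}\label{special}
Let $\lambda:\bH\to\Lambda$ be $\Lambda$-linear, and let $\nu$ be a point of $\Lambda$ of type
$(1,\theta)$, with $\theta$ defined modulo $p^s$. Then $\nu(\lambda(\cZ))\in J_2(p^s,\theta)$.
\end{Prop}

\begin{proof}
The kernel $I$ of $\nu$ is principal. View $\Qp$ as a $\Lambda$-module through $\nu$. It is an
injective $\Lambda/I$-module, so by (\ref{inject}) the map $\nu\circ\lambda$ extends to a
$\Lambda$-linear map $H^1(G,\bT^\dagger/I\bT^\dagger)\to\Qp$. By (H3) we may compose this extension
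with $U_p^{-s}\Kum_s$. The result is a $\Lambda$-linear map $\cL_0:H^0(G,M_s^\dagger)\to\Qp$ with
$$\nu(\lambda(Z_{D,r}))=\cL_0\big(e^\ord y_s(D,r)\big)\qquad\text{for all }(D,r).$$
The ring $\Lambda$ acts on $\Pic(X_{s/\C})\otimes\co$ through the group ring of a finite group,
which becomes semisimple when $p$ is inverted. So $\cL_0$ extends $\Lambda$-linearly to
$\varepsilon e^\ord(\Pic(X_{s/\C})\otimes\co)$. Put $\cL=\cL_0\circ\varepsilon e^\ord$. Then
$\cL\circ\Theta(z)=\theta(z)\cL$ and $\cL\circ\langle d\rangle=\theta(d)^2\cL$.

By the Manin-Drinfeld theorem, all cusps have the same class in $\Pic(X_{s/\C})\otimes\Q$. The
operator $U_p$ multiplies this class by $p$, so $\cL$ kills it. Proposition \ref{level} now
applies, and the function appearing there is $\nu(\lambda(\cZ))$.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{A}]
The eigenvalue equations are (\ref{eigen}). By Lemma \ref{H free} it remains to show that
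$c=\lambda(\cZ)$ lies in $\bJ$ for each $\Lambda$-linear $\lambda:\bH\to\Lambda$. As $a_p$ is a unit
of the profinite ring $R$, the series $U^{n!}c=\lambda(a_p^{n!}\cZ)$ converge to $c$. For each of
the infinitely many points $\nu$ of type $(1,\theta)$, Proposition \ref{special} therefore shows
that $\nu(c)$ satisfies the hypotheses of Proposition \ref{lift}. Hence $\nu(c)$ lies in the span
of $\nu(\bJ)$, and Proposition \ref{free} gives $c\in\bJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The existence and uniqueness of $\bS$, and claim (a), are contained in Proposition
\ref{mult one}. By Theorem \ref{A}, $\lambda(\cZ)\in\bJ(R)$ for every $R$-linear
$\lambda:\bH\to R$. These maps separate the elements of $\bH$, which is finitely generated and
torsion free. (When the sign is $+1$ we have $\bJ(R)=0$, so this proves that $\cZ=0$, as stated
in the introduction.) Choose $(D_0,r_0)$ with $\bS(D_0,r_0)\neq0$. As $\bJ(R)$ has rank one,
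every $\lambda$ kills
$$\bS(D_0,r_0)\,Z_{D,r}-\bS(D,r)\,Z_{D_0,r_0}.$$
Thus (b) holds with
\begin{equation}\label{z}
\bz=\bS(D_0,r_0)^{-1}Z_{D_0,r_0}.
\end{equation}

Suppose that $R$ is a unique factorization domain. By Proposition \ref{free} the quotient
$\cF(R)/(\bJ\otimes_\Lambda R)$ is torsion free over $\Lambda$, and hence over $R$. We may therefore
divide $\bS$ by the greatest common divisor of its coefficients. After doing so, for each prime
$\fp\subset R$ of height one there is a pair $(D_0,r_0)$ with $\bS(D_0,r_0)\notin\fp$. In
particular $\nu(\bS)\ne0$ for all crystalline $\nu$. By (\ref{z}), $\bz\in\bH_\fp$ for all such
$\fp$. Then $\bz$ lies in the localization of $\bH$ at every height one prime of $\Lambda$. As $\bH$
is free over $\Lambda$, it follows that $\bz\in\bH$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Since $\cZ\neq0$, the sign is $-1$. Choose $\bS$ with $\nu(\bS)=b\varphi_\nu^*$ and $b\ne0$. Some
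coefficient of $\bS$ is a unit of the discrete valuation ring $R_\fp$. By Theorem \ref{B}(b),
$\bz$ then lies in $\fp^m\bH_\fp$ but not in $\fp^{m+1}\bH_\fp$. Let $z_\nu$ be $b$ times its
image. This proves the first claim, and shows that $\ord_\nu(Z_{D,r})=m$ exactly when
$\varphi_\nu^*(D,r)\ne0$.

If $D$ is fundamental then $p^2\nmid D$. As $\alpha\ne\pm p^{k-1}$, formula (\ref{stabilization})
shows that $\varphi_\nu^*(D,r)$ is a nonzero multiple of $\varphi_\nu(D,r)$. If $D$ is also prime
to $N$, then $|\varphi_\nu(D,r)|^2$ is a nonzero multiple of $L(f_\nu\otimes\chi_D,k)$ by
\cite[\S II.4, Corollary 1]{GKZ}.
\end{proof}

\end{document}
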